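\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\csc@name}{{\sc csc}}
\newcommand{\CSC}{{\sc csc}\xspace}
\newcommand{\OCS}{{\sc ocs}\xspace}
\newcommand{\UMSC}{{\sc umsc}\xspace}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\ov}{\mathrm{ov}}

\title{The Price of Integrality in Online Covering with Convex Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional online covering has good competitive ratios for two broad classes of convex objectives: those with increasing marginal costs (monotone gradients) and those with decreasing marginal costs (Lov\'asz extensions of submodular functions). We determine what it costs to insist on integral solutions in each class.

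For monotone gradients the cost is logarithmic. We give one algorithm for assigning $n$ jobs to $m$ unrelated machines with startup costs, under any such objective of degree $p$. For $p\le\log n$ it inflates startup costs by $O(p\log m\log n)$ and loads by only $O(p)$. This gives nearly optimal ratios for integral set cover and facility location with convex objectives, improving on Kesselheim {\em et al.} (FOCS 2025). For scheduling with startup costs and $\ell_p$ loads it gives the bicriteria ratio $(O(\log m\log n),O(p))$, which closes the gap left by Azar, Cohen and Panigrahi (2014).

For submodular costs the cost is polynomial. We show that the randomized competitive ratio with $m$ sets and $n$ elements is $\Theta(\sqrt{n\log m})$ whenever $n^6\le m\le 2^n$, although the fractional ratio is $O(\log m)$. The lower bound is unconditional and holds for matroid rank functions.
\end{abstract}

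\section{Introduction}

In an online covering problem, constraints arrive one at a time and the solution may only grow. The standard method has two phases: maintain a competitive fractional solution, and round it online. Azar, Cohen and Panigrahi~\cite{ACP14} set out to carry this method from linear to convex objectives. They gave a general fractional algorithm. By a separate argument, they also gave an integral algorithm for one application, scheduling with startup costs.

The first phase is now available for objectives with monotone gradients~\cite{ABC16} and for Lov\'asz extensions~\cite{KMPS26}. The second phase is less well understood. The usual convex relaxations have polynomial integrality gaps, and Kesselheim, Molinaro, Patton and Singla~\cite{KMPS25} asked whether integral online algorithms can avoid this loss. We give a quantitative answer for both classes, through the following two problems.

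\medskip\noindent
\textbf{Convex Scheduling with Startup Costs} (\CSC).
A function $f:\R_+^r\to\R_+$ is {\em $p$-bounded}, for $p\ge1$, if it is convex and non-decreasing, $f(0)=0$, and:
\begin{itemize}
\item ({\em monotone gradients}) for each $w\ge0$, the marginal cost $f(z+w)-f(z)$ is non-decreasing in $z$;
\item ({\em growth}) $f(\lambda z)\le\lambda^pf(z)$ for all $\lambda\ge1$.
\end{itemize}
There are $m$ machines. Machine $i$ has a {\em startup vector} $a_i\in\R_+^r$ and a {\em load vector} $v_i\in\R_+^r$. Jobs arrive online, and job $j$ reveals its processing times $t_{ij}\in[0,\infty]$. It must be assigned at once to an {\em allowed} machine, meaning one with $t_{ij}<\infty$. The load $L_i$ of machine $i$ is the total processing time of its jobs, and the machine is {\em open} if it has a job. The objective is $f(A+B)$, where
\[
A=\sum_{i\text{ open}}a_i\qquad\text{and}\qquad B=\sum_iL_iv_i .
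\]
Writing $e_i$ for the unit vectors, this problem contains:
\begin{itemize}
\item \textbf{Set cover with a convex objective}: $a_i=e_i$ and $t_{ij}\in\{0,\infty\}$.
\item \textbf{Non-metric facility location with a convex objective}: $a_i=c_ie_i$ and $v_i=e_i$.
\item \textbf{Unrelated Machine Scheduling with Startup Cost} (\UMSC)~\cite{ACP14}: $a_i=c_ie_0$ and $v_i=e_i$. Here the input includes $({\bf C},{\bf L})$ such that some schedule has startup cost at most $\bf C$ and load norm at most $\bf L$. A bicriteria ratio $(\rho_1,\rho_2)$ means expected startup cost at most $\rho_1{\bf C}$ and expected load norm at most $\rho_2{\bf L}$.
\end{itemize}

\noindent
\textbf{Online Covering with Submodular Costs} (\OCS).
A monotone submodular function $F:2^{[m]}\to\R_+$ with $F(\emptyset)=0$ is given. Then $n$ nonempty requests $R_j\subseteq[m]$ arrive. The algorithm maintains a growing set $S$ that meets every request so far, and pays $F(S)$. This is set cover with $m$ sets and $n$ elements, and its objective is the Lov\'asz extension of $F$, which is convex.

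\medskip\noindent
{\bf Note:} The adversary is oblivious throughout. For \CSC we assume known upper bounds $n\ge2$ on the number of jobs and $d\ge2$ on the number of machines allowed for any one job. One may always take $d=m$.

\subsection{Our Results}

\textbf{Monotone gradients.} Our first theorem charges startup costs and loads at separate rates.

\begin{theorem}\label{thm:csc}
Let $f$ be $p$-bounded and $\Lambda=\lceil\log_2d\rceil\cdot\lceil8(\ln n+p)\rceil$. There is a randomized online algorithm for \CSC whose vectors $A,B$ satisfy
\[
\ex\,f\Big(\frac{A+B}{10}\Big)\ \le\ \frac1p\,f\big(560\,p\,(\Lambda A^*+B^*)\big)
\]
for the vectors $A^*,B^*$ of every offline schedule. In particular, its competitive ratio is $O(p\log d\,(\log n+p))^p$.
\end{theorem}

The best previous ratios~\cite{KMPS25} were $O(p^2\log m\log n\log\log n)^p$ for set cover and $O(p^2\log^2m\log n\log\log n)^p$ for facility location. For $p\le\log n$, Theorem~\ref{thm:csc} gives $O(p\log m\log n)^p$ for both. This is the fractional ratio $O(p\log m)^p$ of \cite{ABC16} with one extra $\log n$ in the base. All three factors are needed.

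\begin{theorem}\label{thm:csclower}
For large $n$ and every integer $1\le p\le\frac13\log_2n$, there is a $p$-bounded objective for which online set cover with at most $n$ sets and $n$ elements has randomized competitive ratio $\Omega(p\log^2n/\log\log n)^p$.
\end{theorem}

Because the rates are separate, Theorem~\ref{thm:csc} also gives bicriteria bounds. A monotone norm is {\em $p$-supermodular}~\cite{KMS24} if its $p$th power has monotone gradients.

\begin{corollary}\label{cor:umsc}
For every $1\le p\le\infty$, \UMSC with the $\ell_p$ norm has a randomized algorithm with ratio
\[
\big(O(\log m\log n),\ O(\min\{p,\log m\})\big).
\]
For any $p$-supermodular norm, it has one with ratio $(O(\log m\,(\log n+p)),\,O(p))$.
\end{corollary}

The bound in \cite{ACP14} is $(O(\log m\log(mn)),\,O(p^2\log^{1/p}(mn)))$. For example, our load ratio for the $\ell_2$ norm is a constant rather than $O(\sqrt{\log(mn)})$. Our load ratio is optimal even without startup costs~\cite{AAG95,ANR95}. Our cost ratio is optimal up to doubly logarithmic factors even without loads~\cite{Lev26}, and up to a constant for efficient algorithms unless ${\rm NP}\subseteq{\rm BPP}$~\cite{Kor04}. So the two objectives do not interfere with each other.

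\medskip\noindent
\textbf{Submodular costs.} The fractional version of \OCS is $O(\log m)$-competitive~\cite{KMPS26}. The integral version is exponentially harder, and we find its ratio up to a constant.

\begin{theorem}\label{thm:ocs}
There is a randomized $O(\sqrt{n\log m})$-competitive algorithm for \OCS. Conversely, for large $n$ and all $m$ with $n^6\le m\le2^n$, there is a matroid rank function $F$ on $[m]$ for which every randomized algorithm has competitive ratio $\Omega(\sqrt{n\log m})$.
\end{theorem}

The lower bound places no limit on computation. A good fractional algorithm for a convex objective therefore does not imply a good integral one, whatever relaxation or rounding is used.

\medskip\noindent
\textbf{Limitations.} Theorem~\ref{thm:csclower} leaves a $\log\log n$ factor in the base, and we do not know whether the additive $p$ in $\Lambda$ is needed when $p\gg\log n$. The \CSC algorithm evaluates expectations of $f$. This is efficient for $\ell_p$ loads with integer $p$, but we claim no running time for general $f$. The \OCS algorithm takes exponential time. This is expected: with polynomially many value queries, even the offline problem cannot be approximated within $o(n/\log^2n)$~\cite{IN09}.

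\subsection{Our Techniques}

For \CSC, a two-phase algorithm loses a factor of about $p$ for being online and another in rounding. We avoid paying both by taking as our potential an upper bound on the expected cost {\em after} rounding. The fractional solution is a collection of weighted {\em batches}. A batch pays in advance for a machine and for a fixed amount of load on it, and enters the potential with a random Poisson-type multiplicity. These multiplicities have exponential tails, and we show that such tails cost only a constant on top of the online factor $p$.

The capacity of a batch is chosen so that its load costs about as much as its startup. Jobs pay for batches, and a machine that has collected enough buys a batch of twice the weight. An optimal machine reaches full weight after $\log d$ doublings. The logarithms thus multiply the startup cost but never the load.

Several ingredients come from earlier work. The sorted-prefix rule and the balancing of load against startup cost are from \cite{ACP14}. Machine copies with fixed budgets appear in \cite{KMPS25}. The comparison with the optimum through marginal costs follows \cite{AAG95,KMS24}. Poisson domination was used offline in \cite{MS18}, and a multilinear extension serves as an online potential in \cite{Ngu17}.

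For \OCS, a small {\em core} of the optimal solution makes all its other members cheap, as in the decomposition of submodular functions in \cite{GHRU13}. We try the possible cores in random order, as in the uniform task system algorithm of \cite{BLS92}. The lower bound uses a matroid of the Balcan--Harvey type~\cite{BH18}, in which exponentially many random codewords have low rank. The adversary reveals one codeword a constant number of bits at a time. Each revelation makes almost all codewords that the algorithm has invested in useless.

\subsection{Previous Work}

Online set cover has an $O(\log m\log n)$-competitive algorithm~\cite{AAABN09}. Nearly matching unconditional lower bounds for randomized algorithms are recent~\cite{DN26,Lev26}.

The fractional result of \cite{ACP14} is stated for all monotone convex objectives. Its proof uses monotone gradients, which the merged paper~\cite{ABC16} assumes explicitly. Later fractional results cover sums of $\ell_q$ norms~\cite{NS17}, symmetric norms~\cite{KMS24} and Lov\'asz extensions~\cite{KMPS26}. The closest work on integral solutions is \cite{KMPS25}, which also treats machines whose load is a symmetric norm of their jobs. We do not treat that extension. Online scheduling with startup costs was introduced, for makespan, in \cite{ABFP13}.

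For submodular costs, Koufogiannakis and Young~\cite{KY13} give a ratio equal to the largest request size. The closest lower bound is due to Hoppenworth, Long, Mahabadi and Tarnawski~\cite{HLMT26}. They prove an unconditional $\exp(\Omega(\sqrt{\log N}))$ bound for online directed Steiner network on $N$ vertices, by way of online Min-Rep, and deduce a lower bound for submodular-cost covering. The lower bound of Theorem~\ref{thm:ocs} is polynomial in $m$ and $n$ when $m=n^6$, and it is tight.

\medskip\noindent
{\bf Roadmap.} Sections~\ref{sec:frac} and~\ref{sec:round} give the two phases of the \CSC algorithm and prove Theorem~\ref{thm:csc} and Corollary~\ref{cor:umsc}. Sections~\ref{sec:ocsalg} and~\ref{sec:ocslower} prove Theorem~\ref{thm:ocs}. Theorem~\ref{thm:csclower} is proved in the appendix.

\section{Fractional Algorithm for \CSC}\label{sec:frac}

Put $K=\lceil\log_2d\rceil$ and $\alpha=\lceil8(\ln n+p)\rceil$, so that $\Lambda=K\alpha$. Powers of two may have negative exponents.

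We use two properties of $f$. By monotone gradients, the map $w\mapsto f(z+w)-f(z)$ is superadditive for each $z$. By growth and convexity, for all $s\ge0$,
\begin{equation}\label{eq:growth}
f(z+sw)\le(1+s)^pf\Big(\frac{z+sw}{1+s}\Big)\le(1+s)^{p-1}\big(f(z)+sf(w)\big).
\end{equation}

We may assume that $f(v_i)>0$ for all $i$. Indeed, if $f(v_i)=0$ then $f(tv_i)=0$ for all $t$. Taking $w=tv_i/s$ and $s\to0$ in \eqref{eq:growth} shows that load on $i$ never affects $f$. We then replace the finite times $t_{ij}$ by $0$, and $v_i$ by any vector on which $f$ is positive. (If there is no such vector, there is nothing to prove.)

For non-negative random variables, write $X\preceq Y$ if $\ex\varphi(X)\le\ex\varphi(Y)$ for every convex non-decreasing $\varphi$ of polynomial growth. We need three standard facts.
\begin{itemize}
\item[(F1)] For such $\varphi$, the function $\mu\mapsto\ex\varphi(\Poi(\mu))$ is of the same kind. Its first two derivatives are the expected first and second differences of $\varphi$.
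\item[(F2)] If $X_1,X_2,\dots$ are each distributed as $X$, and $c_k\ge0$ sum to at most $1$, then $\sum_kc_kX_k\preceq X$. This is Jensen's inequality.
\item[(F3)] Consider $\ex f(\sum_kX_kw_k)$ with independent $X_k$ and fixed $w_k\ge0$. Replacing the $X_k$ by independent $Y_k\succeq X_k$ does not decrease it. To see this, replace them one at a time.
\end{itemize}

\subsection{Description of the Algorithm}

A {\em batch} $\beta$ has a machine $i(\beta)$, a weight $x_\beta\in(0,1]$ and a capacity $u_\beta\ge0$. Its vector is $w_\beta=\alpha a_{i(\beta)}+u_\beta v_{i(\beta)}$. Let $M(x)$ denote a Poisson variable whose mean is itself drawn from $\Poi(x)$. For the batches created so far, define
\[
Z=\sum_\beta M(x_\beta)\,w_\beta,\qquad \Phi=\ex f(Z),\qquad H(w)=\ex\big[f(Z+Mw)-f(Z)\big].
\]
Here $M$ is distributed as $M(1)$, and all multiplicities are independent. The potential $\Phi$ and the price function $H$ are deterministic. They are finite because $f$ has polynomial growth.

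\begin{lemma}\label{lem:H}
The function $H$ is convex, non-decreasing and superadditive, and $H(0)=0$. Creating a batch $\beta$ does not decrease $H$ at any point, and increases $\Phi$ by at most $x_\beta H(w_\beta)$, where $H$ is taken just before the creation.
\end{lemma}
\begin{proof}
The claims about $H$ hold for each outcome of the multiplicities. For the last claim, let $\varphi(t)=\ex f(Z+tw_\beta)-\Phi$. Applying (F1) twice shows that $x\mapsto\ex\varphi(M(x))$ is convex. It equals $0$ at $x=0$, equals $H(w_\beta)$ at $x=1$, and equals the increase in $\Phi$ at $x=x_\beta$.
\end{proof}

Each machine $i$ has a {\em price} $\gamma_i$, a {\em level} $k_i$ and a {\em credit} $s_i$, all initially $0$. Its {\em weight} is $x_i=\min\{1,2^{k_i}/d\}$. When $k_i\ge1$ it also has a {\em current batch}, of weight $x_i$ and capacity $u_i$. At level $0$ it has no current batch.

To {\em refresh} machine $i$ means the following. If $H(2\alpha a_i)>\gamma_i$, set $\gamma_i$ to the least power of two that is at least $H(2\alpha a_i)$, and reset $k_i$ and $s_i$ to $0$. Otherwise do nothing.

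\medskip\noindent
{\bf Online Assignment.} When job $j$ arrives:
\begin{enumerate}
\item Refresh every machine. Let $D_j$ be the minimum of $H(\alpha a_i+t_{ij}v_i)$ over the allowed machines.
\item Every machine with $k_i\ge1$ and $t_{ij}\le u_i$ makes the {\em bid} $\theta_{ij}=\gamma_it_{ij}/u_i$. Scan the machines whose bid is at most $D_j$, in non-decreasing order of bid, and stop as soon as their weights sum to at least $1$. Let $P_j$ be the set of scanned machines.
\begin{itemize}
\item If the weights reach $1$, let $\pi_j$ be the last bid scanned. Put $j$ in the current batch of every machine of $P_j$.
\item Otherwise, let $\pi_j=D_j$. On a machine $i$ attaining $D_j$, create a {\em private} batch of weight $1$ and capacity $t_{ij}$, and put $j$ in it. This batch takes no other job.
\end{itemize}
\item Add $\pi_j$ to the credit of every machine of $P_j$ and of every allowed machine at level $0$.
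\item Take the machines one at a time. Refresh machine $i$. If now $s_i\ge\gamma_i>0$, increase $k_i$ by one, set $s_i=0$, and create a new current batch. Its capacity $u_i$ is the largest power of two with $H(2u_iv_i)\le\gamma_i$.
\end{enumerate}
The capacity in step 4 exists. The convex function $t\mapsto H(tv_i)$ vanishes at $0$, and for $t\ge1$ it is at least $f(tv_i)\ge tf(v_i)$.

\subsection{Analysis of the Algorithm}

Two invariants follow from the description. The price of a machine does not change while it keeps the same current batch. Also, whenever $\gamma_i>0$, we have $s_i<\gamma_i$ at the start of step 2.

\begin{lemma}\label{lem:feasible}
Every job lies in batches of total weight at least $1$. The jobs in a batch $\beta$ have total processing time at most $2u_\beta$.
\end{lemma}
\begin{proof}
The first claim is immediate, and so is the second for private batches. A job put in the current batch of $i$ adds $\pi_j\ge\gamma_it_{ij}/u_i$ to the credit. The credit is below $\gamma_i$ when the last job of the batch arrives, so the earlier jobs have total time less than $u_i$. The last job has time at most $u_i$.
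\end{proof}

The potential is paid for by the amounts $\pi_j$.

\begin{lemma}\label{lem:pay}
At the end of the algorithm, $\Phi\le7\sum_j\pi_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:H}, a private batch for job $j$ increases $\Phi$ by at most $\pi_j$. A batch created in step 4 has
\[
H(w_\beta)\le\tfrac12H(2\alpha a_i)+\tfrac12H(2u_iv_i)\le\gamma_i .
\]
So it increases $\Phi$ by at most $2x_is_i$, where $x_i$ and $s_i$ are the weight and credit just before the level rises. That credit was collected entirely at weight $x_i$, and it is used only once.

Job $j$ credits machines of total weight at most $3$. The set $P_j$ contributes at most $2$, and there are at most $d$ allowed machines at level $0$, each of weight $1/d$. Hence step 4 costs at most $6\sum_j\pi_j$ in total.
\end{proof}

Next we compare these amounts with an offline schedule. Let $\bar H$ be the final price function.

\begin{lemma}\label{lem:machine}
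Let $J$ be a set of jobs allowed on machine $i$, and let $L=\sum_{j\in J}t_{ij}$. Then
\[
\sum_{j\in J}\pi_j\le2\bar H(4Lv_i)+10K\,\bar H(2\alpha a_i).
\]
\end{lemma}
\begin{proof}
Let $\bar\gamma$ be the final price of $i$, so that $\bar\gamma\le2\bar H(2\alpha a_i)$. For each job we consider the state of $i$ at the start of step 2. If $k_i\ge1$, the maximality of $u_i$ gives
\begin{equation}\label{eq:cap}
\bar H(4u_iv_i)>\gamma_i .
\end{equation}
We split $J$ into three categories.

{\em Category 1: $\pi_j\le\bar H(4t_{ij}v_i)$.} By superadditivity, these jobs contribute at most $\bar H(4Lv_i)$.

For every other job, convexity and step 1 give
\[
\pi_j\le D_j\le\tfrac12\gamma_i+\tfrac12\bar H(2t_{ij}v_i)<\tfrac12\gamma_i+\tfrac12\pi_j .
\]
Therefore $\bar H(4t_{ij}v_i)<\pi_j<\gamma_i$. If $k_i\ge1$, then \eqref{eq:cap} implies $t_{ij}<u_i$, so machine $i$ bids.

{\em Category 2: not in category 1, with $k_i\ge1$ and $\pi_j\le\theta_{ij}$.} If $L\le u_i$, then $L\gamma_i/u_i\le\bar\gamma$. If $L>u_i$, then convexity and \eqref{eq:cap} give $L\gamma_i/u_i\le\bar H(4Lv_i)$. In both cases $\theta_{ij}\le(t_{ij}/L)(\bar\gamma+\bar H(4Lv_i))$. So these jobs contribute at most $\bar\gamma+\bar H(4Lv_i)$. (If $L=0$ they contribute nothing.)

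{\em Category 3: all remaining jobs.} Here either $k_i=0$ or $\theta_{ij}<\pi_j$. In the second case $i\in P_j$. Moreover $x_i<1$, since otherwise the scan would have stopped with $\pi_j\le\theta_{ij}$. So in both cases $\pi_j$ is credited to $i$ at a level $k_i\le K-1$.

Each pair $(\gamma_i,k_i)$ is in force during a single time interval. In that interval the credit is below $\gamma_i$ before each job, and a job of this category adds less than $\gamma_i$. Such jobs therefore contribute less than $2\gamma_i$ in the interval. The prices are powers of two and at most $\bar\gamma$, so the category contributes at most $4K\bar\gamma$.

Adding the three bounds and using $(4K+1)\bar\gamma\le10K\bar H(2\alpha a_i)$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:frac}
For every offline schedule, the final potential satisfies $\Phi\le\frac1pf(560p(\Lambda A^*+B^*))$.
\end{theorem}
\begin{proof}
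Apply Lemma~\ref{lem:machine} to each open machine of the schedule. With Lemma~\ref{lem:pay} and superadditivity, this gives
\[
\Phi\le\bar H(U),\qquad\text{where } U=140\Lambda A^*+56B^* .
\]
Equivalently, $2\Phi\le\ex f(Z+MU)$. Apply \eqref{eq:growth} with $s=M/(4p)$ and $w=4pU$. Since $(1+s)^{p-1}\le e^{M/4}$ and $M$ is independent of $Z$,
\[
2\Phi\le\ex\big[e^{M/4}\big]\,\Phi+\ex\big[Me^{M/4}\big]\,\frac{f(4pU)}{4p}.
\]
The moment generating function of $M$ is $\ex e^{yM}=\exp(e^{e^y-1}-1)$. At $y=1/4$ its value is less than $1.4$ and its derivative is less than $2.4$. Hence $\Phi\le f(4pU)/p$, and the theorem follows by monotonicity.
\end{proof}

\section{Online Rounding for \CSC}\label{sec:round}

The rounding uses independent {\em trials} $\ell=1,2,\dots$. In each trial, every batch $\beta$ receives an independent number $N_\beta\sim\Poi(\alpha x_\beta)$ of copies. Job $j$ {\em succeeds} in the trial if $\sum_{\beta\ni j}N_\beta\ge\alpha/2$. In that case it independently {\em picks} a batch $\beta\ni j$, with probability proportional to $N_\beta$.

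The algorithm assigns $j$ to the machine of the batch that it picks in its first successful trial. The numbers $N_\beta$ are drawn when first needed, so the rule is online. They have no influence on the fractional algorithm.

\subsection{Analysis}

For one trial, let $A'=\sum_\beta N_\beta a_{i(\beta)}$. Let $B'$ be the sum of $t_{ij}v_i$ over all jobs $j$ that succeed, where $i$ is the machine of the batch picked by $j$.

\begin{lemma}\label{lem:trial}
$\ex f\big((A'+B')/5\big)\le\Phi$.
\end{lemma}
\begin{proof}
The variable $N_\beta/\alpha$ is an average of $\alpha$ variables with law $\Poi(x_\beta)$, so $N_\beta/\alpha\preceq\Poi(x_\beta)$ by (F2). Jensen's inequality and (F1) then give
\begin{equation}\label{eq:order}
N_\beta/\alpha\ \preceq\ \Poi(N_\beta/\alpha)\ \preceq\ M(x_\beta).
\end{equation}
Since $A'\le\sum_\beta(N_\beta/\alpha)w_\beta$, fact (F3) yields $\ex f(A')\le\Phi$.

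For $B'$, condition on all the $N_\beta$. The picks are now independent, and $j$ picks $\beta$ with probability at most $2N_\beta/\alpha$. For $j\in\beta$, let $b_{j\beta}=t_{i(\beta)j}v_{i(\beta)}/4$, and let $Q_{j\beta}\sim\Poi(2N_\beta/\alpha)$ be independent. For any fixed $z$, superadditivity gives
\[
\ex f\Big(z+\sum_{\beta\ni j}Q_{j\beta}b_{j\beta}\Big)-f(z)\ \ge\ \sum_{\beta\ni j}\frac{2N_\beta}{\alpha}\big(f(z+b_{j\beta})-f(z)\big).
\]
The right side is at least the expected increase of $f$ caused by the contribution of $j$ to $B'/4$. Replacing the jobs one at a time, we obtain
\[
\ex f(B'/4)\le\ex f\Big(\sum_\beta v_{i(\beta)}\sum_{j\in\beta}\frac{t_{i(\beta)j}}{4}\,Q_{j\beta}\Big).
\]
Each $Q_{j\beta}$ is a sum of two variables with law $\Poi(N_\beta/\alpha)$. By Lemma~\ref{lem:feasible} and (F2), the inner sum is $\preceq u_\beta\Poi(N_\beta/\alpha)$. Now apply (F3), remove the conditioning, and apply \eqref{eq:order} with (F3) once more. This gives $\ex f(B'/4)\le\Phi$.

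Finally, $f((A'+B')/5)\le\frac15f(A')+\frac45f(B'/4)$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csc}]
By Lemma~\ref{lem:feasible}, $\sum_{\beta\ni j}N_\beta$ is Poisson with mean at least $\alpha$. By the Chernoff bound, job $j$ fails in a given trial with probability at most $e^{-\alpha/8}$. So some job fails in that trial with probability at most $ne^{-\alpha/8}\le2^{-p}$.

Let $Y_\ell$ be the vector $A'+B'$ of trial $\ell$. Let $I_\ell$ indicate that some job fails in each of the trials before $\ell$. Then $I_\ell$ is independent of $Y_\ell$, and $\ex I_\ell\le2^{-p(\ell-1)}$. The schedule satisfies $A+B\le\sum_\ell I_\ell Y_\ell$, a sum with finitely many nonzero terms almost surely. By convexity and growth,
\[
f\Big(\frac{A+B}{10}\Big)\le\sum_{\ell\ge1}2^{-\ell}f\big(2^{\ell-1}I_\ell Y_\ell/5\big)\le\sum_{\ell\ge1}2^{-\ell}\,2^{p(\ell-1)}I_\ell\,f(Y_\ell/5).
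\]
By Lemma~\ref{lem:trial}, the expectation is at most $\Phi$. Theorem~\ref{thm:frac} gives the stated inequality. The competitive ratio follows from the growth condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:umsc}]
Let $\|\cdot\|$ be $p$-supermodular. Apply Theorem~\ref{thm:csc} to the $p$-bounded function
\[
f(z_0,z)=\frac{z_0}{\Lambda{\bf C}}+\Big(\frac{\|z\|}{560\,p\,{\bf L}}\Big)^p .
\]
For the promised schedule, the right side of the theorem is at most $560+1/p\le561$. So the expected startup cost is at most $5610\Lambda{\bf C}$. The $p$th power of the load norm has expectation at most $561(5600\,p{\bf L})^p$. This proves the second claim.

For the $\ell_p$ norm, note that at most $N=\min\{m,n\}$ loads are nonzero. On such vectors, the $\ell_p$ norm is within a factor $e$ of the $\ell_{p'}$ norm, where $p'=\min\{p,\lceil\ln N\rceil\}$. The latter norm is $p'$-supermodular, and $p'=O(\log n)$.
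\end{proof}

For $\ell_p$ loads with integer $p$, the function $H$ is an explicit polynomial. Its coefficients come from the first $p$ moments of $M$ and of the coordinates of $Z$. These moments can be updated by the binomial theorem whenever a batch is created, so $H$ is evaluated with polynomially many arithmetic operations.

\section{Algorithm for the \OCS problem}\label{sec:ocsalg}

\subsection{Description of the Algorithm}

Assume $m\ge2$ and put $\lambda=\ln(m+1)$. As long as the optimum is $0$, serve each request by a member $i$ with $F(\{i\})=0$. Afterwards, let $V$ and $\nu$ be the least powers of two that are at least the current optimum and the current number of requests, respectively. Both include the request that has just arrived. A {\em phase} is a maximal interval in which $(V,\nu)$ is constant.

Within a phase, put $b=\lceil\sqrt{\nu/\lambda}\,\rceil$. A {\em core} is a set $C\subseteq[m]$ with $|C|<b$ and $F(C)\le V$. It {\em serves} a request $R$ if some $i\in R$ has
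\[
F(C\cup\{i\})-F(C)\le V/b .
\]
At the start of the phase, order the cores uniformly at random. For each request, take the first core that serves all requests of the phase so far. Buy a member $i$ of the request that satisfies the inequality above for this core.

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{lem:core}
Some core serves every request of the phase.
\end{lemma}
\begin{proof}
Let $S^*$ be optimal for all requests up to the end of the phase, so that $F(S^*)\le V$. Start from $C=\emptyset$. Keep adding members of $S^*$ whose marginal cost exceeds $V/b$, for as long as one exists. Since $F(C)\le V$ throughout, there are fewer than $b$ additions. The final set $C$ is a core, and it serves every request that meets $S^*$.
\end{proof}

\begin{lemma}\label{lem:phase}
The set $S$ bought in a phase satisfies $\ex F(S)\le3V\sqrt{\nu\lambda}$.
\end{lemma}
\begin{proof}
List the cores by the first request of the phase that they fail to serve, latest first. Cores that never fail go at the front. This list does not depend on the random order. The $k$th core in the list can be used only if it precedes the previous $k-1$ in the random order, which has probability $1/k$. There are at most $(m+1)^{b-1}$ cores, so the expected number used is at most $1+(b-1)\lambda$.

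Let $W$ be the union of the cores used. Then $F(W)$ is at most $V$ times their number. By submodularity, every member of $S$ has marginal cost at most $V/b$ given $W$. Therefore
\[
\ex F(S)\le\ex F(S\cup W)\le V\big(1+(b-1)\lambda+\nu/b\big)\le V\big(1+2\sqrt{\nu\lambda}\big).\qedhere
\]
\end{proof}

The phases have distinct pairs $(V,\nu)$ of powers of two, with $V\le2\,\opt$ and $\nu\le2n$. Since $F$ is subadditive, summing Lemma~\ref{lem:phase} over all such pairs gives expected cost $O(\sqrt{n\log m})\cdot\opt$. This proves the upper bound in Theorem~\ref{thm:ocs}.

\section{Lower Bound for the \OCS problem}\label{sec:ocslower}

\subsection{The Matroid}

Let $n$ be large and $n^6\le m\le2^n$. Put
\[
q=\lfloor\sqrt m\rfloor,\qquad k=\Big\lfloor\frac{\sqrt{n\log_2q}}{10}\Big\rfloor,\qquad b=\Big\lceil\frac{48k}{\log_2q}\Big\rceil .
\]
Then $q\ge n^3$ and $k\le n/10$. Also $kb\le0.48n+k\le n$ and $k=\Omega(\sqrt{n\log m})$. Let $h$ be the least integer with $64^h\ge64k$.

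A {\em word} is a sequence $y\in[64]^k$. Its {\em tag} at time $t\in[k]$ is
\[
\tau_t(y)=(y_{t-h+1},\dots,y_t),
\]
where $y_s=1$ for $s\le0$. The ground set is $[k]\times[b]\times[64]^h\times[q]$. Its size is at most $n\cdot4096k\cdot\sqrt m\le m$, and we pad it to size $m$ with unused members.

Given symbols $c_y(t,j)\in[q]$, the {\em codeword} of $y$ is the set
\[
A_y=\big\{(t,\,j,\,\tau_t(y),\,c_y(t,j)):\ t\in[k],\ j\in[b]\big\}.
\]
For a set $J$ of words, let $A_J=\bigcup_{y\in J}A_y$. Define its {\em overlap} as $\ov(J)=kb|J|-|A_J|$.

\begin{lemma}\label{lem:expand}
The symbols can be chosen so that $\ov(J)\le b|J|/2$ whenever $|J|\le4k$.
\end{lemma}
\begin{proof}
Choose the symbols independently and uniformly. Fix $J$ of size $\ell$ with $1\le\ell\le4k$, and expose its $\ell kb$ symbols in order. The overlap counts the steps that repeat an earlier member of the ground set. Each step does so with conditional probability at most $\ell/q$.

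Let $u=\lceil b\ell/2\rceil$. Since $8ek^2\le n^2\le q^{2/3}$, the probability of at least $u$ repeats is at most
\[
\binom{\ell kb}{u}\Big(\frac\ell q\Big)^u\le\Big(\frac{2e\ell k}{q}\Big)^u\le q^{-u/3}\le2^{-8k\ell}.
\]
There are at most $2^{6k\ell}$ sets $J$ of size $\ell$, and $\sum_{\ell\ge1}2^{-2k\ell}<1$.
\end{proof}

Fix such symbols, and define
\begin{align*}
g(S,J)&=|S\cup A_J|-(kb-b)|J|\ =\ |S\setminus A_J|+b|J|-\ov(J),\\
F(S)&=\min\Big\{kb,\ \min_{|J|\le2k}g(S,J)\Big\}.
\end{align*}
By Lemma~\ref{lem:expand},
\begin{equation}\label{eq:g}
g(S,J)\ge|S\setminus A_J|+b|J|/2\qquad\text{whenever }|J|\le4k .
\end{equation}
The next lemma is a case of the construction in \cite{BH18}. We include the short proof.

\begin{lemma}\label{lem:matroid}
$F$ is a matroid rank function, and $F(A_y)\le b$ for every word $y$.
\end{lemma}
\begin{proof}
The function $F$ is monotone and integer valued, and it is non-negative by \eqref{eq:g}. Taking $J=\emptyset$ gives $F(S)\le|S|$. Taking $J=\{y\}$ gives $F(A_y)\le b$.

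It remains to show that $F(S)+F(T)\ge F(S\cup T)+F(S\cap T)$. If $F(S)$ or $F(T)$ equals $kb$, this follows from monotonicity. Otherwise, let $J$ and $J'$ attain $F(S)$ and $F(T)$. The sets $S\cup A_J$ and $T\cup A_{J'}$ have union $(S\cup T)\cup A_{J\cup J'}$, and their intersection contains $(S\cap T)\cup A_{J\cap J'}$. Hence
\[
F(S)+F(T)\ge g(S\cup T,J\cup J')+g(S\cap T,J\cap J').
\]
The second term is at least $F(S\cap T)$. The first term is at least $F(S\cup T)$ if $|J\cup J'|\le2k$. If not, then \eqref{eq:g} shows that it exceeds $kb\ge F(S\cup T)$.
\end{proof}

\subsection{Analysis}

The adversary draws a uniformly random word $\omega$. In round $t=1,\dots,k$ it presents the $b$ requests
\[
R_{t,j}=\{(t,j,\tau_t(\omega),c):\ c\in[q]\},\qquad j\in[b].
\]
There are $kb\le n$ requests, and they are pairwise disjoint. The codeword $A_\omega$ meets all of them, so $\opt\le b$.

Fix a deterministic algorithm. When a request arrives, {\em mark} the first of its members that the algorithm holds after serving it. The marks up to round $t$ are determined by $\omega_1,\dots,\omega_t$. Let $S$ be the set of all $kb$ marks. The algorithm pays at least $F(S)$.

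A word $y$ becomes {\em heavy} once $A_y$ contains at least $b$ marks. Round $t$ is {\em bad} if some word that was heavy before the round has $\tau_t(y)=\tau_t(\omega)$. Otherwise the round is {\em good}.

\begin{lemma}\label{lem:bad}
At most $2k$ words ever become heavy. The expected number of bad rounds is at most $k/15$.
\end{lemma}
\begin{proof}
Suppose that $J$ is a set of $2k+1$ heavy words. By Lemma~\ref{lem:expand},
\[
kb\ge|S\cap A_J|\ge\sum_{y\in J}|S\cap A_y|-\ov(J)\ge(2k+1)b/2,
\]
which is a contradiction.

Now fix a word $y$ and a round $t$. Whether $y$ becomes heavy in round $t$ depends only on $\omega_1,\dots,\omega_t$. Given these letters, for $s>t$ the event $\tau_s(y)=\tau_s(\omega)$ has probability at most $64^{-\min\{s-t,h\}}$. So the expected number of later rounds in which the two tags agree is at most
\[
\frac1{63}+k\cdot64^{-h}<\frac1{31}.
\]
Summing over $y$ and $t$, the expected number of bad rounds is at most $1/31$ times the expected number of heavy words. This is at most $2k/31\le k/15$.
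\end{proof}

\begin{lemma}\label{lem:rank}
Let $S'$ be the set of marks made in good rounds. Then $F(S)\ge|S'|/4$.
\end{lemma}
\begin{proof}
Every codeword $A_y$ contains at most $2b$ members of $S'$. It receives fewer than $b$ marks before the round in which $y$ becomes heavy, if there is one, and at most $b$ marks in that round. In any later good round its tag differs from that of $\omega$, so it receives none.

Thus, for $|J|\le2k$, inequality \eqref{eq:g} gives
\[
g(S,J)\ge|S'\setminus A_J|+\tfrac14|S'\cap A_J|\ge\tfrac14|S'| .
\]
Also $kb\ge|S'|$, so the lemma follows from the definition of $F$.
\end{proof}

By Lemmas~\ref{lem:bad} and~\ref{lem:rank}, every deterministic algorithm has expected cost at least $\frac14\cdot\frac{14}{15}kb\ge kb/5$, while $\opt\le b$ always. By Yao's principle, every randomized algorithm has ratio at least $k/5=\Omega(\sqrt{n\log m})$. This completes the proof of Theorem~\ref{thm:ocs}.

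\appendix
\section*{Appendix}
\section{Lower Bound for Set Cover with a $p$-bounded Objective}

We prove Theorem~\ref{thm:csclower} by placing Levin's instances in the binary tree of \cite{ABFP13,ACP14}. We use the following result of Levin~\cite{Lev26}, which combines his inner instance with his amplification lemma.

\begin{quote}
For every large $N$ there are a number $L$ and a distribution over unweighted online set cover instances, with at most $N$ sets and $N$ elements, such that the optimum is always at most $L$ and every deterministic online algorithm buys at least $\rho L$ sets in expectation. Here $\rho=\Omega(\log^2N/\log\log N)$.
\end{quote}

Let $N=\lfloor\sqrt n\rfloor$. Take a complete binary tree of depth $p$, and give each node other than the root its own copy of the sets. For a root-to-leaf path $P$, let $z(P)$ be the sum of the variables at the nodes of $P$. The objective
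\[
f(z)=\sum_Pz(P)^p
\]
is $p$-bounded.

The adversary starts at the root. At each internal node that it visits, it presents a fresh instance from the distribution. An element may be covered by the copy, in either child, of any set that contains it. The adversary then moves to a uniformly random child. In total there are at most $2^{p+1}N\le n$ sets and at most $pN\le n$ elements.

The offline solution covers each instance inside the child that is not visited. Every root-to-leaf path contains at most one such child, so $\opt\le2^pL^p$.

Now fix a deterministic algorithm. At the end of each instance, it holds at least $\rho L$ sets in the two children together, in expectation. The next move is independent of these purchases, so the visited child holds at least $\rho L/2$ sets in expectation. The visited path $P$ therefore has $\ex z(P)\ge p\rho L/2$. By Jensen's inequality, the expected objective is at least $(p\rho L/2)^p$. By Yao's principle, the randomized competitive ratio is at least $(p\rho/4)^p$. \qed

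\end{document}
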